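\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{thm}

\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\pd{\operatorname{pd}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkq}{\mathfrak{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title[The Auslander-Reiten conjecture and powers of ideals]
{The Auslander-Reiten conjecture for quotients by powers of complete intersection ideals}
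\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a Gorenstein complete local ring and $Q$ an ideal generated by a regular sequence of length $n$. Kumashiro proved that, for $\ell\le n$, the Auslander-Reiten conjecture for $S$ is equivalent to that for $S/Q^\ell$. We give a short proof, which rests on the observation that $Q^\ell/Q^{\ell+1}$ is a direct summand of a second syzygy of $S/Q$ over $S/Q^\ell$. The proof needs no reduction to Artinian rings and no estimate of lengths, and it works for every $\ell\ge 1$. We also derive Kumashiro's results on determinantal rings and on Ulrich ideals, the former without any restriction on the size of the matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This paper concerns the behavior of the following conjecture under a change of rings. Here $R$ is a commutative Noetherian ring.

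\begin{conj}[\cite{AR, ADS}]
Every finitely generated $R$-module $M$ satisfying $\Ext_R^i(M,M\oplus R)=0$ for all $i>0$ is projective.
\end{conj}

Auslander and Reiten posed the problem for Artin algebras, where a counterexample has recently been announced \cite{O}. We deal only with commutative rings. Among these, the conjecture was established for complete intersections by Auslander, Ding, and Solberg \cite{ADS}. Following Huneke and Leuschke \cite{HL} and Araya \cite{Ara}, Kimura, Otake, and Takahashi \cite[Corollary 1.3]{KOT} showed that a Cohen-Macaulay ring satisfies it whenever its localizations in codimension at most one do.

For a complete local ring $S$, the validity of the conjecture is unchanged by factoring out an ideal $Q$ generated by a regular sequence. Kumashiro \cite{K} discovered that, if $S$ is Gorenstein, one may also factor out $Q^\ell$, provided that $\ell$ does not exceed the length of the sequence. Our aim is to give a simpler proof of this theorem. The proof turns out to require no bound on $\ell$.

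\begin{thm}[Theorem \ref{main}]\label{intro1}
Let $S$ be a Gorenstein complete local ring, $Q$ an ideal generated by a regular sequence of length $n$, and $\ell$ any positive integer. If one of the rings $S$, $S/Q$, and $S/Q^\ell$ satisfies the Auslander-Reiten conjecture, then all three do.
\end{thm}

Let us compare the arguments. Put $R=S/Q^\ell$ and $A=S/Q$, and assume $n\ge2$. The difficulty is to pass from the vanishing of $\Ext_R^{>0}(M,N)$ to that of the modules $E_i=\Ext_R^i(M,N/QN)$, for $N=R$ and $N=M$. The proof of \cite[Theorem 2.6]{K} first reduces to the Artinian case, using the perfection of $Q^\ell$. It then combines $\ell-1$ long exact sequences with a binomial identity to bound the length of $E_{i+1}$ by $(\ell-1)/n$ times that of $E_i$. This ratio is the source of the hypothesis $\ell\le n$. The later theorem of Dey, Kumashiro, and Sarkar \cite[Section 4]{DKS} on the generalized Auslander-Reiten condition also goes through the Artinian case and has the same hypothesis.

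We replace the reduction and the estimate by one splitting: $A^{\oplus2}$ is a direct summand of a second syzygy of $A$ over $R$ (Lemma \ref{split}). By dimension shifting, $E_{i+2}^{\oplus2}$ is then a direct summand of $E_i$, which forces $E_i=0$ for large $i$. The surrounding outline, namely the descending induction and the use of Gorenstein duality to get from $N=R$ to $N=M$, is Kumashiro's.

Splittings of this kind have precedents. Dao, Kobayashi, and Takahashi \cite[Proposition 3.4]{DKT}, extending a lemma of Kustin and Vraciu \cite[Lemma 4.1]{KV}, give a criterion for a second syzygy to have a cyclic summand. When $Q$ is a parameter ideal, it provides one copy of $A$. For the residue field, recurring summands of syzygies and their homological consequences are studied in \cite{CDEKPU, CK}. We need two copies of $A$, in any dimension, and we obtain them directly.

Theorem \ref{intro1} yields the application to determinantal rings in \cite[Theorem 1.2]{K}, with no restriction on the size of the matrix (Corollaries \ref{det} and \ref{generic}). In Section \ref{section3} we give a short derivation of the remaining principal result of \cite{K}, which includes the following.

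\begin{thm}[{\cite[Theorem 1.3]{K}}; see Theorem \ref{ulrich}]
A Cohen-Macaulay local ring $R$ satisfies the Auslander-Reiten conjecture if it has an Ulrich ideal $I$ such that $R/I$ is a complete intersection.
\end{thm}

We end the introduction with our conventions. Rings are commutative and Noetherian, and modules are finitely generated. Over a local ring, $\mu(M)$ is the minimal number of generators of $M$. The expressions $\Ext^{>0}=0$ and $\Tor_{>0}=0$ mean vanishing in every positive degree. We call an $R$-module $M$ \emph{orthogonal} if $\Ext_R^{>0}(M,M\oplus R)=0$, and we say that $R$ satisfies (ARC) if all orthogonal $R$-modules are projective. A module is \emph{filtered by} $L$ if it has a finite filtration whose factors are isomorphic to $L$.

\section{Powers of complete intersection ideals and determinantal rings}\label{section2}

Up to the end of the proof of Theorem \ref{main}, $(S,\fkn)$ is a local ring, $x_1,\dots,x_n\in\fkn$ is a regular sequence with $n\ge1$, and $\ell$ is a positive integer. We write
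\[
Q=(x_1,\dots,x_n),\qquad R=S/Q^\ell,\qquad A=S/Q.
\]
The $A$-module $Q^j/Q^{j+1}$ is free on the monomials of degree $j$ in $x_1,\dots,x_n$ (\cite[Theorem 1.1.8]{BH}). In particular, $R$ and $QR$ are filtered by $A$.

\begin{rem}\label{bc}
Let $I$ be a proper ideal of a local ring $B$, and let $M$ be a $B$-module with $\Tor^B_{>0}(M,B/I)=0$.
\begin{enumerate}[{\rm (1)}]
\item A minimal free resolution of $M$ reduces modulo $I$ to one of $M/IM$. Hence $M$ is $B$-free if and only if $M/IM$ is $B/I$-free, and $\Ext_B^i(M,L)\cong\Ext_{B/I}^i(M/IM,L)$ for all $i$ and all $B/I$-modules $L$.
\item If $L$ is filtered by $B/I$, then $\Tor^B_{>0}(M,L)=0$ and $M\otimes_BL$ is filtered by $M/IM$. This follows by induction on the length of the filtration.
\end{enumerate}
\end{rem}

We begin with two known facts. The first is a special case of \cite[Theorem 3.1]{DKS} (see also \cite[Theorem 4.5]{CT}), and the second comes from the lifting theory of \cite{ADS}. We include the standard arguments to keep the proof of the main theorem self-contained.

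\begin{prop}\label{known}
The following hold.
\begin{enumerate}[{\rm (1)}]
\item If $S/Q^\ell$ satisfies {\rm (ARC)}, then so does $S$.
\item If $S$ is complete and satisfies {\rm (ARC)}, then so does $S/Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Let $M$ be an orthogonal $S$-module, and take an exact sequence $0\to M'\to F\to M\to0$ with $F$ free. Then $M'$ is orthogonal, because $\Ext_S^{>0}(M',S)=0$ and $\Ext_S^i(M',M')\cong\Ext_S^{i+1}(M,M')\cong\Ext_S^i(M,M)$ for $i>0$. If $M'$ is free, then the sequence splits and $M$ is free. We may therefore replace $M$ by its $n$th syzygy. As $\pd_SA=n$, the module $N=M\oplus S$ then satisfies $\Tor^S_{>0}(N,A)=0$.

Now the Koszul complex of $x_1,\dots,x_n$ on $N$ is a finite resolution of $N/QN$ by direct sums of copies of $N$, so $\Ext_S^{>0}(M,N/QN)=0$. Remark \ref{bc}(2) gives $\Tor^S_{>0}(N,R)=0$ and $\Ext_S^{>0}(M,N\otimes_SR)=0$. By Remark \ref{bc}(1), the $R$-module $M\otimes_SR$ is orthogonal, hence free, and so $M$ is free.

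(2): By induction we may assume $Q=(x)$. Let $L$ be an orthogonal $A$-module. Lift the matrices in a free resolution of $L$ to maps $\partial\colon F_i\to F_{i-1}$ of free $S$-modules, so that $\partial^2\equiv0$ modulo $x$. Suppose that $\partial^2=x^mt$ with $m\ge1$. Then $t$ commutes with $\partial$, since $x$ is regular. As $\Ext_A^2(L,L)=0$, there are maps $h\colon F_i\to F_{i-1}$ with $t\equiv\partial h+h\partial$ modulo $x$. Hence $(\partial-x^mh)^2\equiv0$ modulo $x^{m+1}$. These successive corrections converge, because $S$ is complete. We obtain a complex $F$ of free $S$-modules such that $F/xF$ resolves $L$.

By the homology sequence of $0\to F\xrightarrow{x}F\to F/xF\to0$ and Nakayama's lemma, $F$ resolves a module $M$ on which $x$ is a non-zerodivisor, and $M/xM\cong L$. Put $N=M\oplus S$. Remark \ref{bc}(1) gives $\Ext_S^{>0}(M,N/xN)=0$, so $x$ acts surjectively on $\Ext_S^i(M,N)$ for $i>0$. Thus $M$ is orthogonal by Nakayama's lemma. Therefore $M$ is free, and so is $L$.
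\end{proof}

Our simplification lies in the next lemma and the proposition after it.

\begin{lem}\label{split}
Let $Z$ be the kernel of the map $R^{\oplus n}\to R$ given by $x_1,\dots,x_n$. Then $Q^\ell/Q^{\ell+1}$ is a direct summand of $Z$. In particular, so is $A^{\oplus2}$ if $n\ge2$.
\end{lem}

\begin{proof}
Consider the $R$-linear map
\[
\pi\colon Z\to Q^\ell/Q^{\ell+1},\qquad
(\overline{a_1},\dots,\overline{a_n})\mapsto a_1x_1+\dots+a_nx_n+Q^{\ell+1}.
\]
It is well defined because each $a_i\in S$ is determined modulo $Q^\ell$. The submodule $W=Q^{\ell-1}R^{\oplus n}$ of $Z$ is killed by $Q$, and $\pi$ maps it onto the free $A$-module $Q^\ell/Q^{\ell+1}$. Hence $\pi|_W$ has a section, which is also a section of $\pi$. If $n\ge2$, then $x_1^\ell$ and $x_2^\ell$ are part of a basis of $Q^\ell/Q^{\ell+1}$.
\end{proof}

\begin{prop}\label{key}
Assume $n\ge2$. Let $M$ and $N$ be $R$-modules with $\Tor^R_{>0}(N,A)=0$ and $\Ext_R^{>0}(M,N)=0$. Then $\Ext_R^{>0}(M,N/QN)=0$.
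\end{prop}

\begin{proof}
By the hypothesis on Tor, the sequences
\begin{gather*}
0\to N\otimes_RQR\to N\to N/QN\to0,\\
0\to N\otimes_RZ\to N^{\oplus n}\to N\otimes_RQR\to0
\end{gather*}
are exact. Put $E_i=\Ext_R^i(M,N/QN)$. The hypothesis on Ext gives
\begin{equation}\label{shift}
E_i\cong\Ext_R^{i+1}(M,N\otimes_RQR)\cong\Ext_R^{i+2}(M,N\otimes_RZ)
\end{equation}
for all $i>0$. By Lemma \ref{split}, the last module has $E_{i+2}^{\oplus2}$ as a direct summand. Thus $\mu(E_i)\ge2\mu(E_{i+2})$ for all $i>0$, and so $E_i=0$ for $i\gg0$.

By Remark \ref{bc}(2), $N\otimes_RQR$ is filtered by $N/QN$. The first isomorphism in \eqref{shift} therefore shows that $E_{i+1}=0$ implies $E_i=0$ for $i>0$. Hence $E_i=0$ for all $i>0$.
\end{proof}

We can now prove the main theorem. In \cite[Theorem 2.6]{K}, condition (4) is restricted to $\ell\le n$.

\begin{thm}\label{main}
Assume that $S$ is Gorenstein and complete. Then each of the following implies the others.
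\begin{enumerate}[{\rm (1)}]
\item $S$ satisfies {\rm (ARC)}.
\item $S/Q$ satisfies {\rm (ARC)}.
\item $S/Q^\ell$ satisfies {\rm (ARC)} for some $\ell\ge1$.
\item $S/Q^\ell$ satisfies {\rm (ARC)} for every $\ell\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(4)\Rightarrow(2)\Rightarrow(3)$ are trivial, and Proposition \ref{known} gives $(3)\Rightarrow(1)\Rightarrow(2)$. If $n=1$, it also gives $(1)\Rightarrow(4)$, since $Q^\ell$ is generated by a regular element. It remains to prove $(2)\Rightarrow(4)$ for $n\ge2$.

Let $M$ be an orthogonal $R$-module. Proposition \ref{key} with $N=R$ gives $\Ext_R^{>0}(M,A)=0$. We deduce that $\Tor^R_{>0}(M,A)=0$ by duality. Let $F$ be a resolution of $M$ by finite free $R$-modules, and put $P=F\otimes_RA$ and $(-)^*=\Hom_A(-,A)$. The complex $P^*\cong\Hom_R(F,A)$ is exact in positive degrees, so it breaks into exact sequences
\[
0\to K_j\to P_j^*\to K_{j+1}\to0\qquad(j\ge0).
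\]
The Gorenstein ring $A$ has finite injective dimension, say $d$. Hence $\Ext_A^1(K_j,A)\cong\Ext_A^{d+1}(K_{j+d},A)=0$ for all $j\ge0$. The duals of these sequences are therefore exact, and splicing them shows that $P$ is exact in positive degrees. That is, $\Tor^R_{>0}(M,A)=0$.

Proposition \ref{key} now applies with $N=M$ and gives $\Ext_R^{>0}(M,M/QM)=0$. By Remark \ref{bc}(1), $M/QM$ is an orthogonal $A$-module. It is free by (2), and hence $M$ is free.
\end{proof}

\begin{rem}\label{ci}
Regular local rings satisfy (ARC), since a nonzero $B$-module $M$ of finite projective dimension $p$ has $\Ext_B^p(M,B)\ne0$. By Proposition \ref{known}(2), so do complete local complete intersections. Moreover, (ARC) descends from the completion of a local ring by faithful flatness. Theorem \ref{main} thus shows that $S/Q^\ell$ satisfies (ARC) for all $\ell\ge1$ whenever $S$ is a local complete intersection, complete or not.
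\end{rem}

We turn to determinantal rings. Let $1\le s\le t$ and $n=t-s+1$. For an $s\times t$ matrix $U$, let $\mathbb{I}_s(U)$ be its ideal of maximal minors. We use the following classical facts (\cite{EN}, \cite[Chapter 2]{BV}).
\begin{enumerate}[{\rm (a)}]
\item If $U$ has entries in the maximal ideal of a Cohen-Macaulay local ring $B$, then $\mathbb{I}_s(U)$ has height at most $n$. If equality holds, then $B/\mathbb{I}_s(U)$ is Cohen-Macaulay and is minimally resolved by the Eagon-Northcott complex.
\item For a matrix $\bX$ of indeterminates, $\mathbb{I}_s(\bX)$ is perfect of grade $n$.
\item We have $(y_1,\dots,y_n)^s=\mathbb{I}_s(V)$, where $V$ is the $s\times t$ \emph{band matrix} $(y_{j-i+1})_{i,j}$, with $y_k=0$ unless $1\le k\le n$.
\end{enumerate}
The next result extends \cite[Proposition 2.11]{K}, from which we take the idea of specializing to a band matrix.

\begin{cor}\label{det}
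Let $S$ be a Gorenstein complete local ring and $U$ an $s\times t$ matrix over $S$ such that $\mathbb{I}_s(U)$ is a proper ideal of height $t-s+1$. Then $S/\mathbb{I}_s(U)$ satisfies {\rm (ARC)} if and only if $S$ does.
\end{cor}

\begin{proof}
If an entry of $U$ is a unit, then $s\ge2$, and row and column operations produce an $(s-1)\times(t-1)$ matrix with the same ideal of maximal minors. So we may assume that no entry is a unit. Take indeterminates $\bX=(X_{ij})$ and $\bY=Y_1,\dots,Y_n$, let $V$ be the band matrix of $\bY$, and put $D=S[[\bX,\bY]]/\mathbb{I}_s(\bX)$. Then
\[
D/(\bX-U,\bY)\cong S/\mathbb{I}_s(U)\quad\text{and}\quad
D/(\bX-V)\cong S[[\bY]]/(\bY)^s.
\]
These quotients are defined by $st+n$ and $st$ elements, and have dimensions $\dim S-n$ and $\dim S$, respectively. Thus $\dim D\le\dim S+st$. By (a), equality holds and $D$ is Cohen-Macaulay, so both quotients are defined by $D$-regular sequences. By Proposition \ref{known}, each of them satisfies (ARC) if and only if $D$ does. By Theorem \ref{main}, $S[[\bY]]/(\bY)^s$ satisfies (ARC) if and only if $S$ does.
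\end{proof}

\begin{cor}\label{generic}
Let $B$ be a ring whose localizations at maximal ideals are complete intersections. Then $B[\bX]/\mathbb{I}_s(\bX)$ satisfies {\rm (ARC)} for all $s\le t$.
\end{cor}

\begin{proof}
It is enough to treat $S/\mathbb{I}_s(\bX)S$, where $S$ is the completion of $B[\bX]$ at a maximal ideal containing $\mathbb{I}_s(\bX)$. The complete intersection property is preserved by localization and by flat local maps with regular closed fiber \cite{Av}, so $S$ is a complete intersection. Now apply (b), Remark \ref{ci}, and Corollary \ref{det}.
\end{proof}

For $2s\le t+1$, Corollary \ref{generic} is \cite[Theorem 1.2]{K}. The general case can also be deduced from \cite[Corollary 1.3]{KOT}.

\section{Ulrich ideals with complete intersection quotients}\label{section3}

In this section $(R,\fkm)$ denotes a Cohen-Macaulay local ring of dimension $d$, embedding dimension $v$, and type $r$.

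\begin{defn}[{\cite[Definition 2.1]{GOTWY}}]
An $\fkm$-primary ideal $I$ is an \emph{Ulrich ideal} if $I/I^2$ is free over $R/I$ and $I^2=\fkq I$ for some parameter ideal $\fkq\subseteq I$. As in \cite{K}, we also require $I\ne\fkq$.
\end{defn}

The following is \cite[Theorem 1.3]{K}. As there, everything comes from a presentation of $R/\fkq$. We read this presentation off a basis of a conormal module, in place of comparing lengths.

\begin{thm}\label{ulrich}
Let $I$ be an Ulrich ideal of $R$, with $\fkq$ as above, and assume that $R/I$ is a complete intersection.
\begin{enumerate}[{\rm (1)}]
\item We have $d+r\le v$.
\item There are an $r$-dimensional local complete intersection $S$ and a parameter ideal $Q$ of $S$ with $R/\fkq\cong S/Q^2$.
\item $R$ satisfies {\rm (ARC)}.
\item If $R$ is a quotient of a regular local ring $T$ of dimension $v$, then the Betti numbers $b_i$ of $R$ over $T$ are given by
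\[
\sum_{i\ge0}b_iu^i=(1+u)^{v-d-r}\left(1+\sum_{k=1}^rk\binom{r+1}{k+1}u^k\right).
\]
\end{enumerate}
\end{thm}

\begin{proof}
After completing, we may assume that $R=T/\fka$, where $T$ is regular of dimension $v$. Let $J\subseteq T$ be the preimage of $I$, and put $C=T/J=R/I$. As $C$ is an Artinian complete intersection, $J$ is generated by a regular sequence of length $v$ (\cite[Theorem 2.3.3]{BH}). Hence $J/J^2\cong C^{\oplus v}$. Consider the surjections
\[
J/J^2\longrightarrow I/I^2\longrightarrow I/\fkq.
\]
Their kernels are $(\fka+J^2)/J^2$ and $\fkq/\fkq I\cong C^{\oplus d}$. In particular, $I/\fkq$ has finite projective dimension over the Artinian ring $C$. It is therefore free, of some rank $m\ge1$, and both surjections split.

Choose $\bx=x_1,\dots,x_d\in J$ lifting generators of $\fkq$, and $\by=y_1,\dots,y_m\in J$ lifting a basis of $I/\fkq$. Choose $\bz=z_1,\dots,z_e\in\fka$ lifting a basis of $(\fka+J^2)/J^2$. Together they give a basis of $J/J^2$. Thus $d+m+e=v$, and $\bx,\by,\bz$ generate $J$ and form a $T$-regular sequence. The kernel $(\fka+(\bx))/J^2$ of $J/J^2\to I/\fkq$ is spanned by $\bx$ and $\bz$, so
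\begin{equation}\label{pres}
R/\fkq\cong T/[(\bx,\bz)+J^2]=T/[(\bx,\bz)+(\by)^2].
\end{equation}

Since $\bx$ is regular on $T$ and on $R$, the $b_i$ are the Betti numbers of $R/\fkq$ over $T'=T/(\bx)$. By (a) and (c), the ring $T'/(\by)^2$ is Cohen-Macaulay. It is minimally resolved by the Eagon-Northcott complex of a $2\times(m+1)$ matrix, which has rank $k\binom{m+1}{k+1}$ in degree $k\ge1$. The system of parameters $\bz$ is regular on $T'/(\by)^2$. Tensoring with the Koszul complex of $\bz$ thus gives a minimal resolution of $R/\fkq$, whence
\[
\sum_{i\ge0}b_iu^i=(1+u)^e\left(1+\sum_{k=1}^mk\binom{m+1}{k+1}u^k\right).
\]
The leading coefficient on the right is $m$, while the last nonzero Betti number of $R$ over $T$ is its type. Hence $m=r$, which proves (1) and (4).

Assertion (2) is \eqref{pres} with $S=T/(\bx,\bz)$ and $Q=(\by)S$. Finally, $R/\fkq\cong S/Q^2$ satisfies (ARC) by Remark \ref{ci}, and (3) follows from Proposition \ref{known}(1).
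\end{proof}

\end{document}
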